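# Non-uniqueness for the wave equation on a growing crack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Maso and Larsen proved in 2011 that the wave equation has a weak solution on every domain with a growing crack of finite surface measure. Uniqueness was left open. We show that it fails, even for a simple planar arc drawn by one tip whose motion is $C^\infty$ and arbitrarily slow. It fails in every dimension $d\ge2$ and in three-dimensional elastodynamics. Imposing the energy inequality between every pair of times does not restore it. We also prove two uniqueness theorems that need no regularity in time: one for flat cracks, and one for the fractional Kelvin–Voigt model of Caponi and Sapio. For that model we establish the viscoelastic paradox.

## 1. Introduction

A *growing crack* is an increasing family $(\Gamma_t)_{0\le t\le T}$ of compact subsets of $\mathbb R^d$ with $\mathcal H^{d-1}(\Gamma_T)<\infty$. Put
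$$H=L^2(\mathbb R^d),\qquad V_t=H^1(\mathbb R^d\setminus\Gamma_t),\qquad V=V_T .$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ products and norms.

Consider $\ddot u-\Delta u=f\in L^2(0,T;H)$, with the Neumann condition on $\Gamma_t$. A *solution* on $[a,b]$ is a function $u\in W^{1,\infty}(a,b;H)$ such that $(u,\dot u)$ is weakly continuous in $V\times H$, $u(t)\in V_t$ for all $t$, and
$$(\dot u(t)-\dot u(s),\phi)+\int_s^t(\nabla u,\nabla\phi)=\int_s^t(f,\phi)\qquad(a\le s\le t\le b,\ \phi\in V_s).\tag{1}$$
Its energy is $E_u(t)=\frac12\|\dot u(t)\|^2+\frac12\|\nabla u(t)\|^2$.

### Previous results

Dal Maso and Larsen [6] proved existence for arbitrary growing cracks, and Tasso [13] extended this to elastodynamics. Both obtain uniqueness only with Kelvin–Voigt damping.

Without damping, uniqueness is known when a regular change of variables, subject to a speed bound, makes the crack stationary. This is due to Dal Maso and Lucardesi [8], building on Nicaise and Sändig [11]. Extensions are due to Caponi [1], Dal Maso and Toader [9], and, for an exponential memory kernel, Cianci and Dal Maso [5].

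For the fractional Kelvin–Voigt model, Caponi and Sapio [4] proved existence and an energy inequality. They proved uniqueness only for a crack that does not move.

### New results

**Theorem 1.** *For every $\varepsilon>0$ there is $\gamma\in C^\infty([0,2];\mathbb R^2)$ with $|\dot\gamma|\le\varepsilon$, tracing a simple arc once (with pauses), such that the following holds for $\Gamma_t=\gamma([0,t])$. There is a compactly supported solution $u\not\equiv0$ with*
$$f=0,\qquad u(0)=\dot u(0)=0,$$
*and*
$$E_u(t)\le E_u(s)+\tfrac12(t-s)\qquad\text{for all }0\le s\le t\le2.\tag{2}$$

By (2) and weak continuity, $(u,\dot u)$ is strongly right-continuous at every time.

**Corollary 2.**

*(a) Uniqueness fails for some growing crack in every dimension $d\ge2$. It also fails for homogeneous isotropic elastodynamics in $\mathbb R^3$ with traction-free cracks.*

*(b) In $\mathbb R^2$ there are a growing crack, a bounded force $f$ and initial data admitting a continuum of solutions, each of which satisfies*
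$$E_u(t)+\mathcal H^1(\Gamma_t\setminus\Gamma_s)\le E_u(s)+\int_s^t(f,\dot u)\qquad\text{for all }s\le t.$$

All these examples have compact support. By rescaling space and time, and then continuing with a stationary crack, they can be placed in any domain and any time interval, with homogeneous Dirichlet or Neumann conditions on the outer boundary.

The geometry of the crack is essential to the counterexample.

**Theorem 3.** *If $\Gamma_T$ lies in a hyperplane, solutions of (1) with given initial data are unique, however the crack grows.*

Finally, Theorem 9 in Section 9 shows that the fractional Kelvin–Voigt model with coercive viscosity has exactly one solution of finite dissipation, for every order $\alpha\in(0,1)$ and every moving crack allowed in [4]. This solution satisfies the energy *equality*, so Griffith's balance forbids crack growth.

### Idea of the construction

The tip draws a binary tree of the classical "rooms and passages" of Courant and Hilbert. A room with its narrow passage is a Helmholtz resonator: the room acts as a mass and the passage as a spring. Two sibling rooms hand their energy to their parent by resonance. When that energy is kinetic, the tip lengthens the parent's passage. This lowers the frequency at almost no cost and tunes the parent for the next transfer. The errors are summable, so energy can arrive from infinitely small scales in finite time.

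## 2. Preliminaries

Solutions on adjacent intervals with matching values of $(u,\dot u)$ can be concatenated.

Identity (1) implies the usual space-time formulation
$$\int_a^b\big[-(\dot u,\dot\varphi)+(\nabla u,\nabla\varphi)\big]=\int_a^b(f,\varphi)\tag{3}$$
for all $\varphi\in L^2(V)\cap H^1(H)$ with $\varphi(t)\in V_t$ and $\varphi(a)=\varphi(b)=0$. Indeed, cutting off, delaying, mollifying and interpolating in time approximates $\varphi$ by sums of terms $\theta(t)\phi$, with $\phi\in V_s$ and $\theta$ supported in $[s,b)$. The equation also holds in $V_t^*$ for a.e. $t$, as in [6], because $\bigcup_{s<t}V_s$ is dense in $V_t$ for all but countably many $t$.

A solution with zero data and $f=0$ vanishes where $\operatorname{dist}(x,\Gamma_T)>t$, by the domain of dependence property away from $\Gamma_T$.

Put $\|u\|_*=\sup_t(\|u(t)\|_V+\|\dot u(t)\|)$. *Convergence of solutions* will mean weak convergence of $(u(t),\dot u(t))$ in $V\times H$ for every $t$.

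For fixed $f$, the solutions with $\|u\|_*\le M$ form a compact metrizable set, on which the weak convergence is uniform in $t$. This follows from Arzelà–Ascoli, since $(u(t),\phi)$ and $(\dot u(t),\phi)$ are equicontinuous for $\phi\in V_a$, and $V_a$ is dense in $H$. In particular, $(u,t)\mapsto E_u(t)$ is jointly lower semicontinuous on this set.

We recall the existence theorem [6, 9] in the form we need.

**Lemma 4.** *For all data in $V_a\times H$ there is a solution on $[a,b]$ with $E_u(t)\le E_u(a)+\int_a^t(f,\dot u)$ for all $t$. For $f=0$ it can be chosen linearly in the data.*

*Proof.* Partition $[a,b]$ and freeze the crack at the left endpoint of each subinterval. Since the spaces increase, the resulting fixed-domain problems can be solved successively, with energy equality.

Let the mesh tend to zero and use the compactness argument above. For $\phi\in V_s$, the limit satisfies (1) on $[s',t]$ for every $s'>s$, hence on $[s,t]$. The energy inequality follows by lower semicontinuity. When $f=0$, one subsequence works for a countable dense set of data, and then for all data by linearity and the uniform bound. ∎

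## 3. The crack

### Parameters

Let $\omega_n=2^{(n+3)^2}$ for $n\ge-1$. For $n\ge0$ put
$$p_n=\omega_{n-1},\qquad \mu_n=\frac{2p_n+1}{2p_n^2+2p_n+1},\qquad r_{n+1}=\frac{\mu_nr_n}{\sqrt2},$$
where $r_0>0$ is small. Then $p_n$ is an even integer, $\frac1{2p_n}\le\mu_n\le\frac1{p_n}$, and
$$\sqrt{\frac{1+\mu_n}{1-\mu_n}}=\frac{p_n+1}{p_n}.\tag{4}$$
Also $r_n/\omega_n\le r_{n+1}\le r_n/16$ and $r_n\le r_02^{-n^3/3}$. Hence
$$\sum_n r_n^{a}\,\omega_n^{b}\le C_{a,b}\,r_0^a\qquad\text{for all }a,b>0.\tag{5}$$
We take $r_0$ so small that $r_n\omega_n\le1$ for all $n$.

Define widths $w_n$ and lengths $\lambda_n$ by
$$\frac{w_n}{r_n}=r_n^2\omega_{n-1}^2,\qquad \frac{w_n}{\lambda_n}=r_n^2\omega_n^2(1-\mu_n^2).\tag{6}$$
Both are less than $r_n/2$. Define the times
$$T_n=2^{-n}+4^{-n},\qquad \delta_n=\frac{2^{-n}}{\omega_n},\qquad \tau_n=\frac{p_n\pi}{\omega_n\sqrt{1-\mu_n}}.$$

### Rooms and passages

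A *node* is a finite word $\nu$ in $\{0,1\}$. Its *level* is its length $n=|\nu|$, and its children are $\nu0$ and $\nu1$. Put
$$h_n=2\sum_{j\ge n}r_j,\qquad c_\emptyset=0,\qquad c_{\nu0}=c_\nu-\frac{r_n}4,\qquad c_{\nu1}=c_\nu+\frac{r_n}4.$$
The *room* and the *passage* of $\nu$ are
$$Q_\nu=\{|x_1-c_\nu|<r_n/2,\ \ h_n-2r_n<x_2<h_n-r_n\},$$
$$\Pi_\nu=\{|x_1-c_\nu|<w_n/2,\ \ h_n-r_n\le x_2\le h_n\}.$$
Thus $\Pi_\nu$ rises from the ceiling of $Q_\nu$. Its top side, the *mouth*, lies in the floor of the parent room.

Let $D_\nu$ be the union of the rooms and passages of $\nu$ and all its descendants. Then $|D_\nu|\le Cr_n^2$. The closures of distinct sets $D_\nu$ of the same level have disjoint horizontal projections.

### Motion of the tip

During an interval $I_\nu=[a_\nu,b_\nu]$ of length $T_n$, the tip travels around $D_\nu$ from the left end of the mouth to its right end. Start with $I_\emptyset=[0,2]$ and divide each $I_\nu$ into seven consecutive stages.

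1. Draw the left wall of $\Pi_\nu$, the left part of the ceiling of $Q_\nu$, its left wall, and its floor up to the mouth of $\nu0$.
2. Run the interval $I_{\nu0}$.
3. Draw the floor between the two mouths. The duration lies in $[\delta_n,\delta_n+2\pi/\omega_n)$ and is chosen so that
$$b_{\nu1}-b_{\nu0}\in(2\pi/\omega_n)\mathbb N.\tag{7}$$
4. Run the interval $I_{\nu1}$.
5. In time $\delta_n$, draw the rest of the floor, the right wall, the right part of the ceiling, and the lowest portion, of length $\lambda_n$, of the right wall of $\Pi_\nu$.
6. Pause for time $\tau_n$.
7. In time $\delta_n$, draw the rest of the right wall of $\Pi_\nu$.

Stage 1 receives the remaining time. This is at least $\delta_n$, because
$$T_n-2T_{n+1}=\frac{4^{-n}}2,\qquad\tau_n\le\frac{4^{-n}}8,\qquad\frac{2\pi}{\omega_n}\le\frac{4^{-n}}{64},\qquad\delta_n\le\frac{4^{-n}}{512}.$$

Each of stages 1, 3, 5 and 7 consists of at most four segments. Give them equal times, and traverse each with a rescaled copy of one smooth increasing profile whose derivatives all vanish at the endpoints.

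To make the recursion precise, let $\gamma_N$ follow these instructions at levels below $N$, and cross the mouth of $\nu$ directly during $I_\nu$ when $|\nu|=N$. Then
$$\|\gamma_{N+1}-\gamma_N\|_{C^j}\le C_jr_N\delta_N^{-j}.$$
By (5), $\gamma_N$ converges in $C^\infty$ to a curve $\gamma$, and $|\dot\gamma|\le Cr_0\le\varepsilon$ for small $r_0$.

Let $K=\bigcap_n\bigcup_{|\nu|=n}I_\nu$. The curve maps $K$ injectively into $\{x_2=0\}$. At all other times it traces the walls, which lie in $\{x_2>0\}$, without self-intersection. So $\gamma$ is injective apart from the pauses, and $\partial D_\nu$ consists of $\gamma(I_\nu)$ and the mouth of $\nu$.

Since $2^nT_n\to1$, we have $|K\cap I_\nu|=2^{-|\nu|}$. Set
$$\Gamma_t=\gamma([0,t]),\qquad\kappa(t)=\tfrac12|K\cap[0,t]|.$$

Nodes of each level are drawn from left to right. This gives two crack-free regions.

* **(G1)** For $t\le b_{\nu1}$, the open half-strip obtained by extending $Q_\nu$ to the right does not meet $\Gamma_t$.
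* **(G2)** During the pause of $\nu$, the half-strip $\{x_1>c_\nu-w_n/2,\ h_n-r_n+\lambda_n<x_2<h_n\}$ does not meet $\Gamma_t$.

## 4. Resonant transfer

In Sections 4–6 we use this crack and take $f=0$. Define
$$\chi_\nu=r_n^{-1}\mathbf 1_{Q_\nu},\qquad\ell_\nu(u)=(\dot u(b_\nu),\chi_\nu).$$
The functions $\chi_\nu$ are orthonormal.

An *$N$-kicked solution* is a solution except that, at each time $b_\eta$ with $|\eta|=N$, its velocity may jump by a multiple of $\chi_\eta$. In that case $\dot u(b_\eta)$ denotes the value after the jump.

**Lemma 5.** *Let $|\nu|=n$. Let $u$ be a solution, or an $N$-kicked solution with $N>n$, on an interval containing $I_\nu$. Then*
$$\Big|\ell_\nu(u)-\frac{\ell_{\nu0}(u)+\ell_{\nu1}(u)}{\sqrt2}\Big|\le C\,2^{-n}\|u\|_*,$$
*with $C$ independent of $\nu$, $N$ and $u$.*

*Proof.* Normalize $\|u\|_*=1$. Write $r=r_n$, $r'=r_{n+1}$, $\omega=\omega_n$ and $\mu=\mu_n$. Let $[t_1,t_2]$ be the pause of $\nu$. We denote by $v_A$ the mean of $v$ over a square or segment $A$.

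**Step 1: test functions.** For a node $\eta$ of level $m$ and $0<\lambda\le r_m$, define $\phi_\eta^\lambda$ as follows. It equals $1$ on $D_\eta\setminus\Pi_\eta$, decreases linearly from $1$ to $0$ along the lowest portion of length $\lambda$ of $\Pi_\eta$, and vanishes elsewhere. If $S^-$ and $S^+$ are the bottom and top cross-sections of that portion, then
$$(\nabla v,\nabla\phi_\eta^\lambda)=\frac{w_m}{\lambda}(v_{S^-}-v_{S^+}),\qquad\|\nabla\phi_\eta^\lambda\|^2=\frac{w_m}\lambda.\tag{8}$$

Put $\phi_i=\phi_{\nu i}^{r'}$ for $i=0,1$, and $\psi=\phi_\nu^{\lambda_n}-\phi_0-\phi_1$. Then $\phi_i\in V_t$ for $t\ge b_{\nu i}$, and $\psi\in V_t$ for $t\ge t_1$. We use (1) only for these functions at these times. Kicks do not affect these identities: those in $(b_{\nu0},b_\nu]$ occur during $I_{\nu1}$ and are supported in $D_{\nu1}$, where $\phi_0=0$.

Define positions and momenta by
$$X=r\,u_{Q_\nu},\qquad Y_i=r'u_{Q_{\nu i}},\qquad P=\frac{(\dot u,\psi)}{r},\qquad P_i=\frac{(\dot u,\phi_i)}{r'}.$$
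The function $\psi-\mathbf 1_{Q_\nu}$ is bounded by $1$ and supported in three passages, of total area at most $3\omega^2r^4$. The function $\phi_i-\mathbf 1_{Q_{\nu i}}$ is bounded by $1$ and supported in a set of area at most $\omega^2r'^4+Cr_{n+2}^2$. Since $r_{n+2}/r'\le\mu_{n+1}\le1/\omega$, (5) gives
$$\dot X=P+O(1/\omega),\qquad\dot Y_i=P_i+O(1/\omega).\tag{9}$$

By (6), (8) and $2r'^2=\mu^2r^2$, we have $\|\nabla\phi_i\|=r'\omega$ and $\|\nabla\psi\|=r\omega$. Hence
$$|\dot P_i|\le\omega\ \text{ on }(b_{\nu i},b_\nu),\qquad|\dot P|\le\omega\ \text{ on }(t_1,b_\nu).\tag{10}$$

**Step 2: means.** Let $Q$ be a square of side $h\le1$, and let $S\subset\partial Q$ be a segment of length $w$. The trace embedding $H^1(Q)\subset L^4(\partial Q)$, Poincaré's inequality and scaling give
$$|v_S-v_Q|\le C(h/w)^{1/4}\|\nabla v\|_{L^2(Q)}.$$
If $Q$ is the end square of a half-strip $\Sigma$ of height $h$, the one-dimensional Sobolev inequality for the vertical mean of $v$ gives
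$$|v_Q|\le Ch^{-1/2}\|v\|_{H^1(\Sigma)}.$$

We have $w_n,w_{n+1}\ge r^3/\omega$. Therefore each of the following replacements makes an error $O(\omega r^{-1/2})$:

* replacing the mean of $u$ over an end of $\Pi_{\nu i}$, or over the bottom of $\Pi_\nu$, by its mean over the adjacent room;
* replacing $u_{Q_\nu}$ by $0$ when $t\le b_{\nu1}$, by (G1);
* replacing the mean of $u$ over the section $S^+$ of $\phi_\nu^{\lambda_n}$ by $0$ during the pause, by (G2).

In the equations for $P$ and $P_i$, these errors are multiplied by at most $r\omega^2$. They become $O(\omega^3r^{1/2})$, which is $O(1)$ by (5).

Thus (1), (6) and (8) give
$$\dot P_0=-\omega^2Y_0+O(1)\qquad\text{on }(b_{\nu0},b_{\nu1}).\tag{11}$$
On $(t_1,t_2)$ they give
$$\dot P_i=-r'\omega^2(u_{Q_{\nu i}}-u_{Q_\nu})+O(1),$$
$$\dot P=-r\omega^2(1-\mu^2)u_{Q_\nu}+\frac{r'^2\omega^2}{r}\sum_{i=0}^1(u_{Q_{\nu i}}-u_{Q_\nu})+O(1).$$
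With $\bar Y=(Y_0+Y_1)/\sqrt2$ and $\bar P=(P_0+P_1)/\sqrt2$, these become
$$\dot P=-\omega^2(X-\mu\bar Y)+O(1),\qquad\dot{\bar P}=-\omega^2(\bar Y-\mu X)+O(1).\tag{12}$$

**Step 3: integration.** Suppose that $\dot q=p+\epsilon_1$ and $\dot p=-k^2q+\epsilon_2$ on an interval $[s,t]$ of length $j\pi/k$, with $j\in\mathbb N$. Integrating the equation for $p+ikq$ and taking real parts gives
$$|p(t)-(-1)^jp(s)|\le\int_s^t(k|\epsilon_1|+|\epsilon_2|).\tag{13}$$
In each application below, the right side is $O(T_n)=O(2^{-n})$.

By (7), (9), (11) and (13), we have $P_0(b_{\nu1})=P_0(b_{\nu0})+O(2^{-n})$. By (10), stage 5 changes each $P_i$ by at most $\omega\delta_n=2^{-n}$. Since $\ell_{\nu i}(u)=\dot Y_i(b_{\nu i})$, it follows that
$$\bar P(t_1)=\frac{\ell_{\nu0}(u)+\ell_{\nu1}(u)}{\sqrt2}+O(2^{-n}).$$

By (9) and (12), the combinations $X\pm\bar Y$ are approximate oscillators with frequencies $\omega\sqrt{1\mp\mu}$. By (4), the pause lasts $p_n$ half-periods of the first and $p_n+1$ half-periods of the second. Since $p_n$ is even, (13) gives
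$$(P\pm\bar P)(t_2)=\pm(P\pm\bar P)(t_1)+O(2^{-n}).$$
Adding these two relations gives $P(t_2)=\bar P(t_1)+O(2^{-n})$.

Finally, stage 7 changes $P$ by at most $2^{-n}$, and $\ell_\nu(u)=P(b_\nu)+O(1/\omega)$ by (9). ∎

For $m\ge|\nu|$ put
$$L_\nu^m(u)=2^{-m/2}\sum_{|\eta|=m,\ I_\eta\subset I_\nu}\ell_\eta(u).$$
Lemma 5 gives
$$|L_\nu^{m+1}(u)-L_\nu^m(u)|\le C2^{-m/2}\|u\|_*\tag{14}$$
for solutions, and for $N$-kicked solutions when $m<N$.

For solutions, $L_\nu(u)=\lim_mL_\nu^m(u)$ therefore exists, uniformly on bounded sets. So $L_\nu$ is linear and continuous on bounded sets of solutions, and
$$L_\nu=L_{\nu0}+L_{\nu1},\qquad|L_\nu(u)|\le C2^{-|\nu|/2}\|u\|_*.\tag{15}$$

## 5. A nonzero solution with zero data

Write $G_u(t)=E_u(t)-\kappa(t)$. A *rule at time $s$* is an affine map $R$ that assigns to each $x\in V_s\times H$ a solution $u=Rx$ on $[s,2]$ with data $x$, such that
$$G_u(t)\le G_u(s)\quad\text{for all }t\ge s,\tag{16}$$
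$$L_\nu(u)=2^{-|\nu|}\quad\text{whenever }I_\nu\subset[s,2].\tag{17}$$

**Proposition 6.** *There is a rule at every time $s\in[0,2]$.*

*Proof.* Fix $x$. Construct an $N$-kicked solution $u_N$ with data $x$, using the linear solution operators of Lemma 4 between kicks. At each $b_\eta>s$ with $|\eta|=N$, let $\theta_\eta$ be the component of the velocity along $\chi_\eta$, and reset that component to $2^{-N/2}$. Then $u_N$ is affine in $x$.

A kick changes the energy by $\frac12(2^{-N}-\theta_\eta^2)$. Among the level-$N$ intervals with $b_\eta\in(s,t]$, all but at most one lie in $[s,t]$. Hence
$$E_{u_N}(t)+\frac12\sum_{s<b_\eta\le t}\theta_\eta^2\le E_{u_N}(s)+\kappa(t)-\kappa(s)+2^{-N-1}.\tag{18}$$
So $\|u_N\|_*$ and $\sum_\eta(2^{-N/2}-\theta_\eta)^2$ are bounded independently of $N$.

For fixed $\phi\in H$, the total contribution of the kicks to (1) is at most
$$\sum_\eta|2^{-N/2}-\theta_\eta|\,|(\chi_\eta,\phi)|\le C_x\|\phi\|_{L^2(\bigcup_{|\eta|=N}Q_\eta)}.$$
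This tends to zero, since the union has area $2^Nr_N^2\to0$.

The compactness argument of Section 2 therefore gives a subsequence converging to a solution $u$. As in Lemma 4, one subsequence works for all $x$, so $u$ is affine in $x$. Inequality (16) follows from (18).

If $I_\nu\subset[s,2]$, then $L_\nu^N(u_N)=2^{-|\nu|}$ by construction. By (14),
$$|L_\nu^m(u_N)-2^{-|\nu|}|\le C_x2^{-m/2}\qquad(|\nu|\le m\le N).$$
Let $N\to\infty$ and then $m\to\infty$ to obtain (17). ∎

Taking $s=0$ and $x=0$ gives a solution with zero data and $L_\emptyset(u)=1$. This already disproves uniqueness.

## 6. The energy bound for every pair of times

Inequality (2) need not survive weak limits, because energy can be lost at the earlier time $s$. We obtain it by a minimality argument, in the spirit of the Ellis–Numakura lemma, followed by Baire's theorem.

Let $\mathcal R_s$ be the set of rules at time $s$, with the topology of convergence of $Rx$ for every $x$. Conditions (16) and (17) are closed, and (16) bounds $\|Rx\|_*$ in terms of the norm of $x$. By Tychonoff's theorem, $\mathcal R_s$ is compact.

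For $s\le r$, $R\in\mathcal R_s$ and $R'\in\mathcal R_r$, let $R*R'$ follow $R$ until time $r$ and then apply $R'$ to the state reached.

**Lemma 7.** *We have $R*R'\in\mathcal R_s$, and $*$ is continuous in each variable separately.*

*Proof.* The map $R*R'$ is affine and satisfies (16). Let $u=(R*R')x$ and $I_\nu\subset[s,2]$. By (15),
$$L_\nu(u)-2^{-|\nu|}=\sum_{|\eta|=m,\ I_\eta\subset I_\nu}\big(L_\eta(u)-2^{-m}\big).$$
Every term vanishes, except possibly one with $r\in I_\eta$. That term is $O(2^{-m/2})$ by (15). Letting $m\to\infty$ gives (17).

Continuity in $R'$ is immediate. Continuity in $R$ holds because the state of $R'y$ at each time is a bounded affine function of $y$, and hence is weakly continuous in $y$. ∎

A *system* is a family of nonempty compact sets $\mathcal S_s\subset\mathcal R_s$ such that $\mathcal S_s*\mathcal S_r\subset\mathcal S_s$ for $s\le r$. The family $(\mathcal R_s)$ is a system. By compactness and Zorn's lemma there is a minimal system $(\mathcal S_s)$.

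For a finite set $Z\subset V_s\times H$ and $\epsilon>0$, let $\mathcal S_s(Z,\epsilon)$ consist of those $R\in\mathcal S_s$ for which
$$G_{Rx}(t)\le G_{Rx}(t')+\epsilon\qquad(x\in Z,\ s\le t'\le t\le2).$$

**Lemma 8.** *Each $\mathcal S_s(Z,\epsilon)$ is dense in $\mathcal S_s$.*

*Proof.* We first show that it is nonempty. Start with any rule in $\mathcal S_s$ and put $s_0=s$. Given the current rule $R$ and the time $s_j$, let $s_{j+1}$ be the first later time at which
$$G_{Rx}(t)\le G_{Rx}(s_j)-\epsilon\quad\text{for some }x\in Z.$$
If such times exist, there is a first one by lower semicontinuity. In that case replace $R$ by $R*R'$, for any $R'\in\mathcal S_{s_{j+1}}$, and repeat.

Each step lowers $\sum_{x\in Z}G_{Rx}(s_j)$ by at least $\epsilon$. Since $G\ge-\frac12$, the process stops. For the final rule, let $t'\le t$ and let $s_j$ be the last of these times not exceeding $t'$. Then
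$$G_{Rx}(t)\le G_{Rx}(s_j)<G_{Rx}(t')+\epsilon\qquad(x\in Z).$$
So $\mathcal S_s(Z,\epsilon)\ne\emptyset$.

By the finite intersection property, the compact sets
$$\mathcal S_s'=\bigcap_{Z,\epsilon}\overline{\mathcal S_s(Z,\epsilon)}$$
are nonempty. We claim that they form a system. Let $R\in\mathcal S_s'$ and $R'\in\mathcal S_r'$, fix $Z$ and $\epsilon$, and let $\mathcal O$ be an open neighbourhood of $R*R'$.

By Lemma 7 there is $R_1\in\mathcal S_s(Z,\epsilon/2)$ with $R_1*R'\in\mathcal O$. Let $Z'$ be the set of states at time $r$ of $R_1x$, for $x\in Z$. By Lemma 7 again, there is $R_1'\in\mathcal S_r(Z',\epsilon/2)$ with $R_1*R_1'\in\mathcal O$. This product belongs to $\mathcal S_s(Z,\epsilon)$, which proves the claim.

Minimality now gives $\mathcal S_s'=\mathcal S_s$. ∎

**Proof of Theorem 1.** The set $\mathcal X=\{R0:R\in\mathcal S_0\}$ is compact and metrizable. Its elements are compactly supported solutions with zero data and $L_\emptyset=1$.

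For each rational $q\in(0,2)$, the function $m_q(u)=\min_{s\le q}G_u(s)$ is lower semicontinuous on $\mathcal X$. By Baire's theorem, these countably many functions have a common point of continuity $u\in\mathcal X$.

Lemma 8 provides $u_k\to u$ in $\mathcal X$ such that $G_{u_k}(t)\le m_q(u_k)+1/k$ whenever $t\ge q$. Given $s<t$, choose a rational $q\in(s,t)$. Then
$$G_u(t)\le\liminf_kG_{u_k}(t)\le\lim_km_q(u_k)=m_q(u)\le G_u(s).$$
Since $\kappa(t)-\kappa(s)\le(t-s)/2$, this proves (2). ∎

## 7. Proof of Corollary 2

Let $u$ be the solution of Theorem 1, with $\varepsilon\le\frac12$.

**(a)** Call the planar coordinates $(\rho,z)$, and translate so that the crack and the support of $u$ lie in $\{\rho>1\}$. For $d\ge3$ write $x=(x',z)$ and $\rho=|x'|$. Rotating the crack about the $z$-axis gives a growing crack in $\mathbb R^d$.

For the scalar equation, put $U=u(t,\rho,z)$ and $m=d-2$. Given a test function $\varphi$, put $\phi=\int_{S^{d-2}}\varphi(\rho\vartheta,z)\,d\vartheta$.

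For elasticity in $\mathbb R^3$, write $eU$ for the symmetric gradient and normalize the density and shear modulus to $1$. The energy space consists of the $L^2$ fields whose strain off the crack is in $L^2$. Lemma 4 holds there with the same proof. In cylindrical coordinates put
$$U=\rho\,u\,\mathbf e_\vartheta,\qquad m=3,\qquad\phi=\rho^{-1}\int_0^{2\pi}\varphi_\vartheta\,d\vartheta.$$
The only nonzero stress components of $U$ are $\sigma_{j\vartheta}=\rho\,\partial_ju$ for $j\in\{\rho,z\}$. Moreover,
$$2(e\varphi)_{j\vartheta}=\rho^{-1}\partial_\vartheta\varphi_j+\rho\,\partial_j(\varphi_\vartheta/\rho).$$

In both cases, therefore, the inertial and elastic pairings of $U$ with $\varphi$ are
$$\int\rho^m\dot u\,\phi\,d\rho\,dz\qquad\text{and}\qquad\int\rho^m\nabla u\cdot\nabla\phi\,d\rho\,dz.$$
Test the planar equation with $\rho^m\phi$, cut off away from the support of $u$. This shows that $U$ is a solution with zero data and force
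$$F=-m\rho^{-1}\partial_\rho u\quad\text{(scalar case)},\qquad F=-3\,\partial_\rho u\,\mathbf e_\vartheta\quad\text{(elasticity)}.$$
In both cases $\|F(t)\|^2\le CE_U(t)$.

If solutions were unique, $U$ would be the solution given by Lemma 4 for this force. Then $E_U(t)\le C\int_0^tE_U$, and Gronwall's lemma would give $U=0$, a contradiction.

**(b)** We add a straight crack that absorbs energy at a constant rate, as in [7, §4] and [3]. Let $c=\frac12$ and $b=\sqrt{1-c^2}$. Let $\zeta$ be a smooth radial cutoff, supported in the unit disc and equal to $1$ near $0$. Put
$$W(y)=2\zeta(y)\operatorname{Im}\sqrt{y_1+iy_2},\qquad v(t,x)=W\Big(\frac{x_1-ct}{b},x_2\Big).$$
Then $v$ is a solution for the crack $[-1,ct]\times\{0\}$, with the bounded force $f=-\Delta_yW$. Its energy is constant.

Integrate the identity $\Delta W\,\partial_1W=\operatorname{div}(\partial_1W\,\nabla W-\frac12|\nabla W|^2\mathbf e_1)$ over the slit plane outside a small disc. The crack faces contribute nothing, and we get
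$$(f,\dot v)=c\int\Delta W\,\partial_1W\,dy=c\int_{-\pi}^{\pi}\sin^2(\vartheta/2)\,d\vartheta=\frac\pi2.$$

Translate $u$ and its crack far from $v$, and take the union of the two cracks. For $|\theta|\le1$, the functions $v+\theta u$ are distinct solutions with the same data and force. On $[s,t]$, the energy increases by at most $(t-s)/2$, by (2). The crack length increases by at most $t-s$. The work is $\frac\pi2(t-s)\ge\frac32(t-s)$. ∎

## 8. Flat cracks: proof of Theorem 3

The positivity used here underlies Ha-Duong's coercivity estimate for stationary flat screens [10]. It applies to moving cracks because it requires testing only with $u$, and not with $\dot u$.

Let $\Gamma_T\subset\{x_d=0\}$, and let $u$ have zero data and force. Extend $u$ by zero for $t<0$, and by the solution with stationary crack $\Gamma_T$ for $t>T$. Then $v=e^{-t}u$ belongs to $H^1(\mathbb R;H)\cap L^2(\mathbb R;V)$. Taking $\varphi=e^{-2t}u$ in (3), after a cutoff at infinity, gives
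$$\int_{\mathbb R}\big(\|v\|^2-\|\dot v\|^2+\|\nabla v\|^2\big)\,dt=0.\tag{19}$$

Take the Fourier transform in $(t,x_1,\dots,x_{d-1})$, with dual variables $(\tau,\xi)$. In each half-space,
$$\partial_d^2\hat v=\Lambda^2\hat v,\qquad\Lambda^2=(1+i\tau)^2+|\xi|^2\notin(-\infty,0].$$
Choose $\operatorname{Re}\Lambda>0$. Square integrability forces $\hat v=a_\pm(\tau,\xi)e^{-\Lambda|x_d|}$ for $\pm x_d>0$. So (19) becomes
$$0=\int\big(\operatorname{Re}(\Lambda^2)+|\Lambda|^2\big)|\hat v|^2=2\int(\operatorname{Re}\Lambda)^2|\hat v|^2.$$
Hence $u=0$. ∎

## 9. The fractional Kelvin–Voigt model

### Setting and statement

We use the setting of [4]. Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, with boundary split into $\partial_D\Omega$ and $\partial_N\Omega$. Let $\Gamma\subset\overline\Omega$ be a closed null set with $\mathcal H^{d-1}(\Gamma\cap\partial\Omega)=0$ that locally splits $\Omega$ into two Lipschitz sets. Then $\Omega\setminus\Gamma$ is a finite union of Lipschitz open sets.

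Let $(\Gamma_t)$ be any increasing family of closed subsets of $\Gamma$. Put $U_t=H^1(\Omega\setminus\Gamma_t;\mathbb R^d)$, and let $U_t^D$ be the subspace with zero trace on $\partial_D\Omega$. The data satisfy
$$z\in W^{2,1}(0,T;U_0),\qquad N\in W^{1,1}(0,T;L^2(\partial_N\Omega)),\qquad f\in L^2(0,T;L^2),$$
together with $u^0-z(0)\in U_0^D$ and $u^1\in L^2$. Products involving $N$ are taken on $\partial_N\Omega$.

Let $\mathbb C$ and $\mathbb B$ be bounded, measurable, symmetric and coercive tensor fields. Fix $\alpha\in(0,1)$, and let $k(t)=t^{-\alpha}/\boldsymbol\Gamma(1-\alpha)$ for $t>0$. Put $g=eu-eu^0$, extended by zero to $t<0$, and
$$D^\alpha g=\partial_t(k*g),\qquad\sigma=\mathbb Ceu+\mathbb BD^\alpha g.$$

A *generalized solution* has $(u,\dot u)$ weakly continuous in $U_T\times L^2$, takes the initial data $(u^0,u^1)$, satisfies $u(t)-z(t)\in U_t^D$, and obeys
$$\int_0^T\big[-(\dot u,\dot\varphi)+(\sigma,e\varphi)\big]=\int_0^T\big[(f,\varphi)+(N,\varphi)\big]\tag{20}$$
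for all $\varphi\in C_c^1(0,T;U_T)$ with $\varphi(t)\in U_t^D$. The derivative in $D^\alpha$ is understood distributionally.

With $|a|_{\mathbb B}^2=(\mathbb Ba,a)$, the memory energy, total energy, dissipation and work of [4] can be written as
$$\mathcal M(t)=-\frac12\int_0^\infty k'(h)\,|g(t)-g(t-h)|_{\mathbb B}^2\,dh,$$
$$\mathcal E=\tfrac12\|\dot u\|^2+\tfrac12(\mathbb Ceu,eu)+\mathcal M,$$
$$\mathcal D(t)=\frac12\int_0^t\!\!\int_0^\infty k''(h)\,|g(r)-g(r-h)|_{\mathbb B}^2\,dh\,dr,$$
$$\mathcal W(t)=\int_0^t\big[(f,\dot u-\dot z)+(\sigma,e\dot z)-(\dot u,\ddot z)-(\dot N,u-z)\big]+\Big[(\dot u,\dot z)+(N,u-z)\Big]_0^t.$$

We use the following result [4, Theorems 2.4 and 4.2, Corollary 4.4]: there is a generalized solution with $\mathcal D(T)<\infty$ and $\mathcal E(t)\to\mathcal E(0)$ as $t\downarrow0$.

**Theorem 9.** *There is exactly one generalized solution with $\mathcal D(T)<\infty$. It satisfies*
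$$\mathcal E(t)+\mathcal D(t)=\mathcal E(0)+\mathcal W(t)\qquad\text{for a.e. }t\in(0,T).\tag{21}$$
*Consequently, Griffith's balance*
$$\mathcal E(t)+\mathcal D(t)+\mathcal H^{d-1}(\Gamma_t\setminus\Gamma_0)=\mathcal E(0)+\mathcal W(t)\qquad(0\le t\le T)$$
*can hold only if $\mathcal H^{d-1}(\Gamma_t\setminus\Gamma_0)=0$ for all $t<T$.*

The last assertion is the viscoelastic paradox. It was known for the classical Kelvin–Voigt model [12, 6, 13] and for a nonlinear version [2].

### Proof

Let $u$ be any generalized solution with $\mathcal D(T)<\infty$, and put $\beta=(1+\alpha)/2$. Since $k''(h)$ is a positive multiple of $h^{-1-2\beta}$, finite dissipation means exactly that $g\in H^\beta(-\infty,T;L^2)$. Extend $g$ to $H^\beta(\mathbb R;L^2)$ by reflection about $T$.

The operator $D^\alpha$ has symbol $(i\tau)^\alpha$, and $\beta-\alpha=1-\beta$. Hence
$$eu\in H^\beta(0,T;L^2),\qquad\sigma\in H^{1-\beta}(0,T;L^2).\tag{22}$$

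**Step 1: $\dot u\in H^{1/2}_{\rm loc}(0,T;L^2)$.** Let $O$ be one of the Lipschitz pieces of $\Omega\setminus\Gamma$. In this step, norms are taken on $O$. Translating inward in boundary charts gives, for small $\epsilon$,
$$\|v\|^2\le C\int_{\{\operatorname{dist}(x,\partial O)>\epsilon\}}|v|^2+C\epsilon^2\|\nabla v\|^2\qquad(v\in H^1(O)).$$
For $v\ne0$, choose $\epsilon=c\|v\|/\|v\|_{H^1}$ with $c$ small, so that the last term can be absorbed. Then $\phi=v\min\{1,\operatorname{dist}(\cdot,\partial O)/\epsilon\}$ lies in $H_0^1(O)$ and satisfies
$$\|v\|^2\le C(v,\phi),\qquad\|\phi\|\le\|v\|,\qquad\|\phi\|_{H^1}\le C\|v\|_{H^1}.\tag{23}$$

Let $\chi\in C_c^\infty(0,T)$ and $y=\chi u$. By (22) and Korn's inequality, $y\in H^\beta(\mathbb R;H^1(O))$. On $\mathbb R\times O$,
$$\ddot y=\operatorname{div}(\chi\sigma)+F,\qquad F=\chi f+2\dot\chi\dot u+\ddot\chi u\in L^2(\mathbb R;L^2).$$
Take the Fourier transform in time, and test with the function $\phi$ associated with $v=\hat y(\tau)$. By (23),
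$$\tau^2\|\hat y\|^2\le C\|\widehat{\chi\sigma}\|\,\|\hat y\|_{H^1}+C\|\hat F\|\,\|\hat y\|.$$
Multiply by $|\tau|$ and integrate:
$$\int|\tau|^3\|\hat y\|^2\,d\tau\le C\|\chi\sigma\|_{H^{1-\beta}(L^2)}\|y\|_{H^\beta(H^1)}+C\|F\|_{L^2(L^2)}\|\dot y\|_{L^2(L^2)}<\infty.$$
Summing over the pieces proves the claim.

**Step 2: $\mathcal E+\mathcal D-\mathcal W$ is a.e. constant.** For smooth $g$ vanishing on $t\le0$,
$$D^\alpha g(t)=-\int_0^\infty k'(h)\big(g(t)-g(t-h)\big)\,dh.$$
Differentiating $\mathcal M$ and integrating by parts in $h$ gives $(\mathbb BD^\alpha g,\dot g)=\frac d{dt}(\mathcal M+\mathcal D)$. Thus, for $\psi\in C_c^\infty(0,T)$,
$$\langle\mathbb BD^\alpha g,\psi\dot g\rangle=-\int\dot\psi\,(\mathcal M+\mathcal D).\tag{24}$$
Read the left side as the duality between $H^{1-\beta}$ and $H^{\beta-1}$. Both sides are then continuous quadratic forms of $g\in H^\beta$, because
$$\int_0^T\mathcal M\le C\|g\|_{H^{\alpha/2}}^2,\qquad\mathcal D(T)\le C\|g\|_{H^\beta}^2.$$
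By density, (24) holds for our $g$.

Let $\varrho_h$ be a mollifier supported in $(0,h)$. For small $h$, the function
$$\varphi=\psi\,\partial_t\big(\varrho_h*(u-z)\big)$$
is admissible in (20), since it involves only past values of $u-z$. Let $h\to0$.

By Step 1 and the duality between $H^{1/2}$ and $H^{-1/2}$, the inertial term tends to
$$-\frac12\int\dot\psi\,\|\dot u\|^2+\int(\dot u,\dot\psi\dot z+\psi\ddot z).$$
By (22) and (24), the stress term tends to
$$-\int\dot\psi\,\Big[\frac12(\mathbb Ceu,eu)+\mathcal M+\mathcal D\Big]-\int\psi\,(\sigma,e\dot z).$$
The right side of (20) tends to
$$\int\psi\,(f,\dot u-\dot z)-\int(\dot\psi N+\psi\dot N,u-z).$$
Together these give $\int\dot\psi\,(\mathcal E+\mathcal D-\mathcal W)=0$, as claimed.

**Step 3: conclusion.** The difference of two solutions of finite dissipation has finite dissipation and zero data. Extend it by zero to $(-1,0)$, with $\Gamma_t=\Gamma_0$ there. Its velocity tends weakly to $0$ as $t\downarrow0$, so (20) holds on $(-1,T)$.

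Apply Steps 1 and 2 on this longer interval. Then $\mathcal E+\mathcal D$ is a.e. constant, and it vanishes for $t<0$. So the difference is zero.

The unique solution is therefore the one constructed in [4]. Letting $t\downarrow0$ identifies the constant in Step 2 as $\mathcal E(0)$, which proves (21).

Finally, Griffith's balance implies $\mathcal D(T)<\infty$. Comparing it with (21) gives $\mathcal H^{d-1}(\Gamma_t\setminus\Gamma_0)=0$ for a.e. $t$, and hence for all $t<T$ by monotonicity. ∎

### Scope of the results

The arc of Theorem 1 has infinitely many corners and does not satisfy the Lipschitz hypothesis of Section 9. We do not decide uniqueness for the undamped equation under arbitrary growth inside a smooth curved hypersurface. Corollary 2(b) concerns Griffith's inequality rather than the exact balance. Theorem 9 does not exclude additional generalized solutions of infinite dissipation.
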